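\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\tcut}{t_{\operatorname{cut}}}

\title{Optimal synthesis on Grushin spaces of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the length minimizers, cut times and cut loci of the $\alpha$-Grushin spaces in every dimension and from every initial point, Riemannian or singular. This proves the cut time conjecture of Albert, Borza and Gordina, previously known in dimensions two and three. The synthesis is obtained for all real exponents $\alpha_j\geq0$, and also when each coordinate is replaced by a Euclidean block of arbitrary dimension. As an application, we find the sharp measure contraction exponent of every $\alpha$-Grushin space with $\alpha_j\in\{0\}\cup[1,\infty)$.
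\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The degenerate elliptic operators of Baouendi and Grushin \cite{Baouendi,Grushin} give rise to some of the simplest geometries of varying rank. The basic example is the $\alpha$-Grushin plane, generated by $\partial_x$ and $|x|^\alpha\partial_y$. Iterating this construction produces the \emph{$\alpha$-Grushin space} $\G^{n+1}_\alpha$, with $\alpha=(\alpha_1,\dots,\alpha_n)$, generated on $\R^{n+1}$ by
\[
X_j=\xi_j\,\partial_{x_j},\qquad \xi_j=|x_1|^{\alpha_1}\cdots|x_{j-1}|^{\alpha_{j-1}},\qquad 1\leq j\leq n+1 .
\]

For integer exponents, Albert, Borza and Gordina \cite{ABG} integrated the geodesic equations of $\G^{n+1}_\alpha$. Along a generic geodesic, a coordinate $x_j$ with $\alpha_j>0$ is a generalized sine function of the variable $\int_0^t\xi_j^2$, and it completes half an oscillation at some time $\tau_j$. They showed that the cut time is at most $\min_j\tau_j$, that no conjugate point occurs earlier, and conjectured that
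\begin{equation}\label{e.conj}
\tcut=\min_j\tau_j
\end{equation}
\cite[Conjecture 6.5]{ABG}. They proved \eqref{e.conj} for $n=2$ by the extended Hadamard technique, which requires control of the topology of the candidate cut locus.

In this paper we prove \eqref{e.conj} for every $n$, every initial point and all real $\alpha_j\geq0$. We also find the cut locus (Corollary \ref{c.conj}):
\begin{equation}\label{e.cutlocus}
\Cut(q_0)=\bigcup_{j:\,\alpha_j>0}\Big\{q:\ x_j=-x_j^0,\quad D_{j+1}(q)>0,\quad D_{j+1}(q)\geq\frac{\pi_{\alpha_j}|x_j^0|^{\alpha_j+1}}{\alpha_j+1}\Big\}.
\end{equation}
Here $\pi_\beta=2\int_0^1(1-v^{2\beta})^{-1/2}dv$, and $D_{j+1}(q)$ is the distance from $(x^0_{j+1},\dots,x^0_{n+1})$ to $(x_{j+1},\dots,x_{n+1})$ in the Grushin space with exponents $\alpha_{j+1},\dots,\alpha_n$.

Our main results, Theorems \ref{t.main} and \ref{t.locus}, allow each $x_j$ to be a vector in $\R^{d_j}$. They therefore include the spaces attached to the operators $\Delta_x+|x|^{2\beta}\Delta_y$ on $\R^d\times\R^k$, for all $d$, $k$ and $\beta>0$. In a block of dimension at least two, the way optimality is lost changes at the exponent $1$. Above it, the cut occurs after one period of $|x_j|$. Below it, the cut generically occurs when $x_j$ has made a half-turn about the origin.

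Several cases with $n=1$ were known. For the classical plane we refer to \cite{ABS} and \cite[Chapter 13]{ABB}. Borza \cite{Borza} treated the plane with any exponent $\beta\geq1$, Albert and Borza \cite{AB} treated $\R^d\times\R^k$ with $\beta=1$, and Albert \cite{Albert} treated $\R^2\times\R$ with $\beta>1$. The last paper also studies more general radial weights, which we do not consider.

The proof has two parts. First, a Grushin space is a warped product over its first block, with a warping function that is infinite at the origin. The fiber independence principle of Alexander and Bishop \cite[Proposition 4.5]{AlBi} survives this singularity, and it reduces the problem to one block at a time. Second, we solve the problem for one block by variational arguments. The principal one minimizes the displacement of a screw motion, following the classical idea that points of minimal displacement lie on invariant geodesics \cite{Ozols}. This leads to the magnetic embedding problem on the circle studied in \cite{NS,DELL}, and we use a monotonicity lemma of Nazarov and Scheglova \cite{NS}. Neither part needs the topology of the cut locus.

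One motivation for \eqref{e.conj} given in \cite{ABG} is the measure contraction property \cite{Ohta}. Put
\begin{equation}\label{e.m}
m_\beta:=\max_{a\geq0}\frac{(2\beta+1)(1+a)}{1+a^{2\beta+1}},
\end{equation}
so that $m_0=1$ and $m_1=4$. The sharp exponent is $5$ for the classical plane \cite{BR}, and it is $1+m_\beta$ for the plane with exponent $\beta\geq1$ \cite{AB}. For $\alpha_j\in\{0\}\cup[1,\infty)$ we show in Theorem \ref{t.mcp} that $\G^{n+1}_\alpha$ satisfies $\mathsf{MCP}(0,N)$ exactly when
\begin{equation}\label{e.N}
N\geq N_\alpha:=1+m_{\alpha_1}+m_{\alpha_1}m_{\alpha_2}+\dots+m_{\alpha_1}\cdots m_{\alpha_n}.
\end{equation}
For $\alpha=(1,\dots,1)$ this gives $5,21,85,\dots$ in dimensions $2,3,4,\dots$. Unlike the synthesis, this application does not cover general blocks or exponents in $(0,1)$.

Section~\ref{s.prelim} fixes the setting, and Section~\ref{s.orbits} describes the normal geodesics. Section~\ref{s.red} contains the reduction to one block, and Section~\ref{s.block} solves the reduced problem. The optimal synthesis is proved in Section~\ref{s.main} and applied in Section~\ref{s.mcp}.

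\section{Preliminaries on Grushin spaces}\label{s.prelim}

Fix $n\geq0$, positive integers $d_1,\dots,d_{n+1}$ and real numbers $\alpha_1,\dots,\alpha_n\geq0$. Let
\[
\G=\R^{d_1}\times\dots\times\R^{d_{n+1}},\qquad q=(x_1,\dots,x_{n+1}),\qquad \xi_j(q)=\prod_{i<j}|x_i|^{\alpha_i},
\]
where $0^0=1$. We write $\G=\G^{n+1}_\alpha$ when all $d_j=1$. For integer exponents this is the space of \cite{ABG}, since the signs of the $\xi_j$ do not affect lengths.

An absolutely continuous curve $\gamma:[0,T]\to\G$ is \emph{admissible} if $\dot x_j=\xi_j(\gamma)u_j$ with $u_j\in L^2([0,T];\R^{d_j})$ for every $j$. We take $u_j=0$ where $\xi_j(\gamma)=0$, and call $|\dot\gamma|=(\sum_j|u_j|^2)^{1/2}$ the \emph{speed}. The \emph{length} and \emph{energy} of $\gamma$ are $\int_0^T|\dot\gamma|$ and $\int_0^T|\dot\gamma|^2$, and $d_{CC}$ is the infimum of the length between two points.

By a \emph{minimizer} we mean a curve of constant speed whose length is the distance between its endpoints. Reparametrization and the Cauchy--Schwarz inequality show that the infimum of the energy between two points is $d_{CC}^2/T$, and that it is attained exactly by the minimizers. For a curve $\gamma:[0,\infty)\to\G$ of constant speed, set
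\[
\tcut(\gamma)=\sup\{T:\ \gamma|_{[0,T]}\text{ is a minimizer}\}.
\]
By the triangle inequality, $\gamma|_{[0,T]}$ is a minimizer if and only if $T\leq\tcut(\gamma)$.

\section{Central force orbits and normal geodesics}\label{s.orbits}

\subsection{Orbits}
Let $d\geq1$ and $\beta>0$.

\begin{definition}
An \emph{orbit} with exponent $\beta$ and parameter $R>0$ is a $C^1$ curve $x:\R\to\R^d$ such that, for some constant $c>0$,
\begin{equation}\label{e.orbit}
\ddot x=-Wx\ \text{ on }\{x\neq0\},\qquad |\dot x|^2+R^2|x|^{2\beta}=c^2,\qquad\text{where } W:=\beta R^2|x|^{2\beta-2}.
\end{equation}
\end{definition}

Given $R$, each pair $(x(0),\dot x(0))\neq(0,0)$ determines exactly one orbit. If the two vectors are independent, conservation of angular momentum keeps the orbit in their span and away from the origin. Otherwise the orbit is \emph{radial}. It then runs along a line through the origin and reaches the origin with speed $c$, so the $C^1$ condition determines its continuation.

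Identify a plane containing the orbit with $\C$, or use $\R\subset\C$ if $d=1$. For a suitable such identification,
\begin{equation}\label{e.normal}
x(t)=A\,\zeta_\kappa(\omega t+\phi),\qquad A=(c/R)^{1/\beta},\qquad \omega=c/A,
\end{equation}
where $\zeta_\kappa$ is a fixed orbit with $c=R=1$ and angular momentum $\kappa\geq0$. The radius $\rho=|\zeta_\kappa|$ satisfies $\dot\rho^2=1-\kappa^2\rho^{-2}-\rho^{2\beta}$ where it is positive. Hence $\kappa\leq\kappa_*$, where $\kappa_*^2=\max_{\rho>0}\rho^2(1-\rho^{2\beta})$. We denote the range of $\rho$ by $[\rho_-(\kappa),\rho_+(\kappa)]$.

For $\kappa<\kappa_*$ the radius has least period
\[
P_\kappa=2\int_{\rho_-}^{\rho_+}\frac{d\rho}{\sqrt{1-\kappa^2\rho^{-2}-\rho^{2\beta}}},
\]
and
\begin{equation}\label{e.twist}
\zeta_\kappa(t+P_\kappa)=e^{i\Theta_\kappa}\zeta_\kappa(t).
\end{equation}
For $\kappa=0$ we have the generalized sine $\zeta_0=\sin_\beta$, with $\sin_\beta(0)=0$, $\sin_\beta'(0)=1$, $P_0=\pi_\beta$ and $\Theta_0=\pi$. For $0<\kappa<\kappa_*$, the number $\Theta_\kappa$ is the angle swept in one period. The substitution $v=\rho^2/\kappa^2$ gives
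\begin{equation}\label{e.Theta}
\Theta_\kappa=\int_{v_1}^{v_2}\frac{dv}{v\sqrt{v-\kappa^{2\beta}v^{\beta+1}-1}},
\end{equation}
where $v_1<v_2$ are the positive zeros of the radicand.

The orbit $\zeta_{\kappa_*}$ is \emph{circular}. For it we put $\Theta_{\kappa_*}=2\pi/\sqrt{2\beta+2}$ and let $P_{\kappa_*}$ be the time needed to sweep this angle, so that \eqref{e.twist} remains true.

For the orbit \eqref{e.normal} we write $P(x)=P_\kappa/\omega$ and $\Theta(x)=\Theta_\kappa$. Integrating the identity $\frac{d}{dt}\langle\zeta_\kappa,\dot\zeta_\kappa\rangle=1-(\beta+1)|\zeta_\kappa|^{2\beta}$ over a time $P_\kappa$ yields
\begin{equation}\label{e.height}
R\int_0^{P(x)}|x|^{2\beta}\,dt=\frac{P_\kappa A^{\beta+1}}{\beta+1}.
\end{equation}

\begin{lemma}\label{l.angle}
If $\beta>1$, then $\kappa\mapsto\Theta_\kappa$ is strictly decreasing on $[0,\kappa_*]$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.1]{NS}, applied with $q=2\beta>2$, the integral \eqref{e.Theta} has negative derivative with respect to $\kappa^{2\beta}\in(0,\kappa_*^{2\beta})$ and tends to $2\pi/\sqrt{2\beta+2}$ as $\kappa\uparrow\kappa_*$. (See also \cite{Rojas} for the monotonicity.) It remains to check that $\Theta_\kappa<\pi$ for $0<\kappa<\kappa_*$.

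On $(v_1,v_2)$ the function $v^\beta$ lies strictly below its chord. So the radicand exceeds the quadratic polynomial that vanishes at $v_1,v_2$ and equals $-1$ at $0$. Thus
\[
\Theta_\kappa<\int_{v_1}^{v_2}\frac{\sqrt{v_1v_2}\;dv}{v\sqrt{(v-v_1)(v_2-v)}}=\pi.\qedhere
\]
\end{proof}

\begin{definition}\label{d.crit}
The \emph{critical time} $\vartheta(x)$ of an orbit $x$ in $\R^d$ is defined as follows.
\begin{enumerate}
\item[(a)] If $d=1$ or $\beta>1$, then $\vartheta(x)=P(x)$.
\item[(b)] If $d\geq2$ and $\beta\leq1$, then $\vartheta(x)$ is the supremum of the $T\geq0$ such that
\begin{equation}\label{e.hardy}
\int_0^TWh^2\,dt\leq\int_0^T\dot h^2\,dt\qquad\text{for all }h\in H^1_0(0,T).
\end{equation}
\end{enumerate}
\end{definition}

Suppose in case (b) that $x$ is not radial, and place it in $\C$ with $x(0)>0$. Then $W$ is continuous, and $\operatorname{Im}x$ is a nonzero solution of $\ddot\psi=-W\psi$, $\psi(0)=0$. By Jacobi's criterion, $\vartheta(x)$ is its first positive zero. In other words, $\vartheta(x)$ is the time of the \emph{first half-turn} about the origin. Radial orbits are discussed in Remark \ref{r.radial}.

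\subsection{Normal geodesics}
Let $q_0=(x_j^0)\in\G$, and let $p=(p_j)$ be a covector at $q_0$. Define $R_j\geq0$ by
\[
R_{n+1}=|p_{n+1}|,\qquad R_j^2=|p_j|^2+|x_j^0|^{2\alpha_j}R_{j+1}^2,
\]
and assume $R_1>0$. The set of oscillating blocks is
\[
J=\{1\leq j\leq n:\ \alpha_j>0,\ R_1R_2\cdots R_{j+1}>0\}.
\]
For $j\in J$, let $y_j$ be the orbit in $\R^{d_j}$ with exponent $\alpha_j$, parameter $R_{j+1}$ and initial data $(x_j^0,p_j)$. Its constant $c$ is $R_j$. For $j\notin J$, let $y_j(s)=x_j^0+sp_j$. The \emph{normal geodesic} with data $(q_0,p)$ is the curve $\gamma=(x_j)$ given by
\begin{equation}\label{e.geod}
x_j(t)=y_j(s_j(t)),\qquad s_1(t)=t,\qquad s_{j+1}(t)=\int_0^{s_j(t)}|y_j(s)|^{2\alpha_j}ds .
\end{equation}
The name presupposes no minimality. We have $s_j(t)=\int_0^t\xi_j^2(\gamma)$, and $\gamma$ has speed $R_1$. When all $\alpha_j\in\{0\}\cup[1,\infty)$, these curves are the projections of the flow of the $C^2$ Hamiltonian $\frac12\sum_j\xi_j^2|p_j|^2$, by the computation in \cite[Section 4]{ABG}.

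If $R_k=0$, then all $x_j$ with $j\geq k$ are constant. Indeed, either $R_j=0$, so that $p_j=0$, or $R_i=0<R_{i+1}$ for some $k\leq i<j$. In the second case $\alpha_i>0$ and $y_i\equiv0$, so $s_j\equiv0$.

For $j\in J$ the function $s_j$ is an increasing homeomorphism of $[0,\infty)$. We define $\tau_j$ and $\tau$ by
\begin{equation}\label{e.tau}
s_j(\tau_j)=\vartheta(y_j),\qquad \tau=\min_{j\in J}\tau_j,
\end{equation}
with $\tau=+\infty$ if $J$ is empty. Finally, $\Cut(q_0)$ is the set of points $\gamma(\tcut(\gamma))$, where $\gamma$ ranges over the normal geodesics from $q_0$ with finite cut time.

\section{Length minimizers in Grushin spaces}\label{s.red}

Let $n\geq1$. Write $\G=\R^d\times\G'$, where $d=d_1$ and $\G'$ is the Grushin space formed by the remaining blocks, and put $\beta=\alpha_1$. For $x\in H^1([0,T];\R^d)$ and $r\geq0$, set
\[
I_t(x)=\int_0^t|x|^{2\beta},\qquad \E_r(x)=\int_0^T|\dot x|^2+\frac{r^2}{I_T(x)}.
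\]
The last term is $0$ if $r=0$, and $+\infty$ if $r>0=I_T(x)$. This functional is used in \cite{Albert} to derive Hamilton's equations on $\R^2\times\R$. Unless stated otherwise, we minimize it with fixed endpoints. The minimum is finite, and it is attained because $I_T$ is continuous under uniform convergence.

The next lemma is our version of fiber independence.

\begin{lemma}\label{l.red}
Let $q_0=(a,q_0')$ and $q=(b,q')$, and let $r$ be the distance from $q_0'$ to $q'$ in $\G'$. Then $d_{CC}(q_0,q)^2=T\min\E_r$, the minimum being taken over paths from $a$ to $b$. Minimizers from $q_0$ to $q$ exist, and on $[0,T]$ they are exactly the curves
\begin{equation}\label{e.split}
t\longmapsto\big(x(t),\sigma(I_t(x))\big),
\end{equation}
where $x$ minimizes $\E_r$ from $a$ to $b$, and $\sigma:[0,I_T(x)]\to\G'$ is a minimizer from $q_0'$ to $q'$.
\end{lemma}

\begin{proof}
By induction on $n$, starting from Euclidean space, minimizers exist in $\G'$. Let $\gamma=(x,y)$ be admissible from $q_0$ to $q$, and write $|\dot\gamma|^2=|\dot x|^2+v^2$ with $v\geq0$. Then $y$ is admissible in $\G'$ with speed $|x|^\beta v$. Hence
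\[
r^2\leq\Big(\int_0^T|x|^\beta v\Big)^2\leq I_T(x)\int_0^Tv^2,
\]
and the energy of $\gamma$ is at least $\E_r(x)$.

If $r=0$, equality means that $y$ is constant. If $r>0$, it means that $y$ has length $r$ and that $v=R|x|^\beta$ with $R=r/I_T(x)$. In that case $y(t)=\sigma(I_t(x))$, where $\sigma$ is the parametrization of $y$ with constant speed $R$.

Conversely, for every $x$ with $\E_r(x)<\infty$ and every minimizer $\sigma$, the curve \eqref{e.split} is admissible and has energy $\E_r(x)$. Minimizing over $x$ proves the lemma.
\end{proof}

In particular, take $\G'=\R$ and $r>0$. A path $x$ with $I_T(x)>0$ minimizes $\E_r$ if and only if its \emph{lift}
\[
t\longmapsto(x(t),RI_t(x)),\qquad R=r/I_T(x),
\]
is a minimizer in the Grushin space $\R^d\times\R$.

If $r=0$ or $\beta=0$, the only minimizer of $\E_r$ is the affine path. In the remaining case we have the following.

\begin{lemma}\label{l.reg}
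If $r>0$ and $\beta>0$, every minimizer $x$ of $\E_r$ is the restriction of an orbit with parameter $R=r/I_T(x)$.
\end{lemma}

\begin{proof}
The lift has constant speed $c>0$, which is the second equation in \eqref{e.orbit}, almost everywhere. Variations supported in $\{x\neq0\}$ give the first equation. So we are done if $x$ has no zero.

Suppose that $x$ has a zero. The zero set is null, since $\dot x=0$ almost everywhere on it and $c>0$. On a component of $\{x\neq0\}$ the angular momentum is constant and bounded by $c|x|$. It therefore vanishes, and $x$ is there a piece of a radial orbit. All components bounded by two zeros have the same length $\pi_\beta/\omega$. Hence $x$ has finitely many zeros.

At an interior zero $t_0$ there are one-sided velocities $v_\pm$. Replace $x$ on $[t_0-\varepsilon,t_0+\varepsilon]$ by the affine path with the same endpoints. This lowers $\int|\dot x|^2$ by $\frac\varepsilon2|v_+-v_-|^2+o(\varepsilon)$ and changes $I_T$ by $O(\varepsilon^{1+2\beta})$. Thus $v_+=v_-$, and $x$ is $C^1$.
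\end{proof}

\section{Cut times for a single block}\label{s.block}

Fix $d\geq1$ and $\beta>0$. We call an orbit $x$ with parameter $R$ \emph{optimal} on $[0,T]$ if it minimizes $\E_r$ for $r=RI_T(x)$. Passing to lifts shows that optimality is inherited by subintervals and is a closed condition on $T$.

\begin{lemma}\label{l.unique}
If $x$ is optimal on $[0,T']$ and $0<T<T'$, then $x|_{[0,T]}$ is the only minimizer of $\E_{RI_T(x)}$ with its endpoints.
\end{lemma}

\begin{proof}
Follow the lift of any such minimizer on $[0,T]$, and then the lift of $x$ on $[T,T']$. This curve has the same endpoints and energy as the lift of $x|_{[0,T']}$, so it is a minimizer. By Lemmas \ref{l.red} and \ref{l.reg} it is the lift of an orbit. The two lifts agree on $[T,T']$, so this orbit has parameter $R$ and equals $x$.
\end{proof}

The next bound comes from the reflection used in \cite{ABG,Albert}, and for circular orbits from the second variation used in \cite{NS}.

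\begin{lemma}\label{l.upper}
If an orbit $x$ is optimal on $[0,T]$, then $T\leq P(x)$.
\end{lemma}

\begin{proof}
Suppose $T>P:=P(x)$, and assume first that $x$ is not circular. After a small shift of the initial time, we may place the orbit in $\C$ with $x(0)>0$ and $\operatorname{Re}\dot x(0)\neq0$. The path $y(t)=\overline{x(-t)}$ then differs from $x$ on $[0,P]$. By \eqref{e.twist} it has the same endpoints there, and the same values of $\int_0^P|\dot x|^2$ and $I_P$. This contradicts Lemma \ref{l.unique}.

Now let $x(t)=\rho e^{i\nu t}$, so that $\nu^2=\beta R^2\rho^{2\beta-2}$. Put
\[
f(t)=\sin\frac{2\pi t}{T},\qquad y(t)=(1+\varepsilon f(t))\exp\Big(-2i\varepsilon\nu\int_0^tf\Big)\,x(t).
\]
Since $\int_0^Tf=0$, the path $y$ has the same endpoints as $x$. Up to $O(\varepsilon^3)$, the two terms of $\E_r$ change by $\varepsilon^2\rho^2\int(\dot f^2-3\nu^2f^2)$ and by $-\varepsilon^2\rho^2(2\beta-1)\nu^2\int f^2$. Hence
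\[
\E_r(y)-\E_r(x)=\varepsilon^2\rho^2\int_0^T\big(\dot f^2-(2\beta+2)\nu^2f^2\big)\,dt+O(\varepsilon^3).
\]
The integral is negative because $|\nu|T>2\pi/\sqrt{2\beta+2}$. This is again a contradiction.
\end{proof}

The following theorem is due to \cite{Borza} for $d=1$, $\beta\geq1$, to \cite{AB} for $\beta=1$, and to \cite{Albert} for $d=2$, $\beta>1$. Our proof does not use these results.

\begin{theorem}\label{t.block}
For all $d\geq1$ and $\beta>0$, an orbit $x$ is optimal on $[0,T]$ if and only if $T\leq\vartheta(x)$.
\end{theorem}

\begin{proof}
\textbf{Case (a): $d=1$ or $\beta>1$.}
By Lemma \ref{l.upper} it suffices to prove optimality for $T=P:=P(x)$. Put $\Theta=\Theta(x)$ and $r=RI_P(x)$. We have $0<\Theta\leq\pi$, by Lemma \ref{l.angle} if $d\geq2$. Let $\mathbb F=\R$ if $d=1$, and let $\mathbb F=\C$ be a plane containing $x$ otherwise. Arrange that $x(0)\geq0$ and $x(t+P)=e^{i\Theta}x(t)$.

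Only competitors in $\mathbb F$ matter. Indeed, for $d\geq2$ the map $\R\times\R^{d-1}\to\C$, $(u,v)\mapsto u+i|v|$, is $1$-Lipschitz, preserves norms, and fixes $x(0)$ and $x(P)$.

Every competitor in $\mathbb F$ extends to an element of
\[
\mathcal Y=\{y\in H^1_{\mathrm{loc}}(\R;\mathbb F):\ y(t+P)=e^{i\Theta}y(t)\text{ for all }t\}.
\]
We show that $x$ minimizes $\E_r$ over all of $\mathcal Y$. Since $|e^{i\Theta}-1|\,|y(0)|\leq\int_0^P|\dot y|$, the direct method gives a minimizer $y\in\mathcal Y$. On $\mathcal Y$, both integrals in $\E_r$ may be computed over any interval of length $P$. So $y$ minimizes $\E_r$ with fixed endpoints on every such interval. By Lemma \ref{l.reg}, $y$ is an orbit in $\mathbb F$ with parameter $r/I_P(y)$, and it is optimal on $[0,P]$. Lemma \ref{l.upper} gives $P\leq P(y)$.

If $y$ is not circular, then $P$ is a period of $|y|$, so $P\geq P(y)$. If $y$ is circular, then in time $P$ it sweeps an angle of at least $\Theta\geq\Theta_{\kappa_*}$, so again $P\geq P(y)$. Thus $P(y)=P$ and $e^{i\Theta}=e^{\pm i\Theta(y)}$. Both angles lie in $(0,\pi]$, so $\Theta(y)=\Theta$.

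It follows that $x$ and $y$ have the same $\kappa$ in \eqref{e.normal}. For $d\geq2$ this is Lemma \ref{l.angle}, and for $d=1$ every orbit has $\kappa=0$. They have the same $\omega$ because $P(y)=P(x)$. They have the same $A$ because the left side of \eqref{e.height} equals $r$ for both. So $y$ differs from $x$ by an orthogonal map and a time shift, and $\E_r(x)=\E_r(y)$.

\smallskip
\textbf{Case (b): $d\geq2$ and $\beta\leq1$.}
Put $r=RI_T(x)$, and let $y=x+h$ with $h\in H^1_0([0,T];\R^d)$. Convexity of $v\mapsto1/v$ and concavity of $v\mapsto v^\beta$ give
\[
\frac{r^2}{I_T(y)}-\frac{r^2}{I_T(x)}\geq-R^2\big(I_T(y)-I_T(x)\big)\geq-\int_0^TW\big(2\langle x,h\rangle+|h|^2\big).
\]
The zeros of $x$ are simple, so $Wx$ is integrable and $\int\langle\dot x,\dot h\rangle=\int W\langle x,h\rangle$. Therefore
\[
\E_r(y)-\E_r(x)\geq\int_0^T\big(|\dot h|^2-W|h|^2\big)\,dt .
\]
By \eqref{e.hardy}, $x$ is optimal for every $T<\vartheta(x)$, and hence for $T=\vartheta(x)$.

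Conversely, let $x$ be optimal on $[0,T]$. If $x$ is not radial, place it in $\C$ with $x(0)>0$. On $[0,\vartheta(x)]$ the conjugate $\bar x$ is a different path with the same endpoints and the same value of the functional. So $T\leq\vartheta(x)$ by Lemma \ref{l.unique}.

If $x$ is radial, take a unit vector $e$ orthogonal to its line, a scalar $h\in H^1_0(0,T)$, and $y=x+\varepsilon he$. Optimality gives
\[
\int_0^T\dot h^2\geq\frac{r^2}{I_T(x)I_T(y)}\int_0^T\frac{(|x|^2+\varepsilon^2h^2)^\beta-|x|^{2\beta}}{\varepsilon^2}.
\]
As $\varepsilon\to0$, Fatou's lemma yields \eqref{e.hardy}. Hence $T\leq\vartheta(x)$.
\end{proof}

\begin{remark}\label{r.radial}
Let $x$ be radial in case (b), with first positive zero $t_0$. Replacing a competitor $y$ by $|y|$ and using the case $d=1$ shows that $x$ is optimal on $[0,t_0]$. Hence $t_0\leq\vartheta(x)\leq P(x)$. In particular, all critical times are positive and finite.

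If $x(0)=0$, then $t_0=P(x)$, so $\vartheta(x)=t_0$. We also have $\vartheta(x)=t_0$ if $\beta\leq1/2$, because $W$ is then not integrable at $t_0$.
\end{remark}

For $a\in\R^d$, let $\mathcal C_{d,\beta}(a)$ be the set of pairs $\big(x(\vartheta),RI_\vartheta(x)\big)$, with $\vartheta=\vartheta(x)$, as $x$ ranges over all orbits with $x(0)=a$.

\begin{proposition}\label{p.C}
The sets $\mathcal C_{d,\beta}(a)$ have the following form.
\begin{enumerate}
\item[(i)] If $d=1$ or $\beta=1$, then $\mathcal C_{d,\beta}(a)=\{(-a,r):\ r>0,\ r\geq\pi_\beta|a|^{\beta+1}/(\beta+1)\}$.
\item[(ii)] If $d\geq2$ and $\beta>1$, it consists of the pairs $(b,r)$ with
\[
|b|=|a|,\qquad\langle a,b\rangle=|a|^2\cos\Theta_\kappa,\qquad r=\frac{P_\kappa A^{\beta+1}}{\beta+1}
\]
for some $\kappa\in[0,\kappa_*]$ and $A>0$ satisfying $A\rho_-(\kappa)\leq|a|\leq A\rho_+(\kappa)$.
\item[(iii)] If $d\geq2$ and $\beta<1$, it consists of the points of $\Pi=\{-\lambda a:\lambda\geq0\}\times(0,\infty)$ that no lift of a radial orbit from $a$ reaches before its critical time. It equals $\Pi$ if $\beta\leq1/2$ or $a=0$.
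\end{enumerate}
\end{proposition}

\begin{proof}
Part (ii), and part (i) for $d=1$, follow from \eqref{e.normal}, \eqref{e.twist} and \eqref{e.height}. If $\beta=1$, then $x=a\cos Rt+v\sin Rt$ for some $v\in\R^d$, and we have $\vartheta=\pi/R$ and $RI_\vartheta(x)=\frac\pi2(|a|^2+|v|^2)$.

In (iii), the half-turn description and Remark \ref{r.radial} give $\mathcal C_{d,\beta}(a)\subset\Pi$. By Lemma \ref{l.unique}, no lift reaches a point of $\mathcal C_{d,\beta}(a)$ before its critical time. Conversely, every point of $\Pi$ is the endpoint of the lift of an optimal orbit. If that orbit is not radial, it has made a half-turn, so it is at its critical time. If it is radial, it has vanished at a positive time, and Remark \ref{r.radial} gives the last assertion.
\end{proof}

\section{Optimal synthesis in every dimension}\label{s.main}

\begin{theorem}\label{t.main}
Let the dimensions $d_j\geq1$, the exponents $\alpha_j\geq0$ and the point $q_0\in\G$ be arbitrary.
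\begin{enumerate}
\item[(i)] Every nonconstant minimizer from $q_0$ is a restriction of a normal geodesic.
\item[(ii)] Every normal geodesic $\gamma$ satisfies $\tcut(\gamma)=\tau$, with $\tau$ as in \eqref{e.tau}.
\item[(iii)] If $T<\tau$, then $\gamma|_{[0,T]}$ is the only minimizer on $[0,T]$ with its endpoints.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. The case $n=0$ is Euclidean space.

For (i), write the minimizer in the form \eqref{e.split}. If $r=0$, it is a segment in the first block, which is normal with $p_2=\dots=p_{n+1}=0$. If $r>0$, then $\sigma$ is normal by induction, with a covector $p'$ of speed $R_2=r/I_T(x)$. The path $x$ is affine if $\alpha_1=0$, and otherwise it is an orbit with parameter $R_2$ by Lemma \ref{l.reg}. So the minimizer is the normal geodesic with covector $(\dot x(0),p')$.

For (ii) and (iii), suppose first that $R_2=0$. Then $\gamma$ is a line in the first block and $\tau=+\infty$. Both claims follow from Lemma \ref{l.red} with $r=0$.

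Suppose now that $R_2>0$. By \eqref{e.geod},
\[
\gamma(t)=\big(y_1(t),\sigma(s_2(t))\big),\qquad s_2(t)=I_t(y_1),
\]
where $\sigma$ is the normal geodesic of $\G'$ with data $(x_j^0,p_j)_{j\geq2}$ and speed $R_2$. By Lemma \ref{l.red}, $\gamma|_{[0,T]}$ is a minimizer if and only if both of the following hold:
\begin{itemize}
\item $\sigma$ is a minimizer on $[0,s_2(T)]$, so that $r=R_2I_T(y_1)$;
\item $y_1|_{[0,T]}$ minimizes $\E_r$ for this $r$.
\end{itemize}
For $j\geq2$, the function $s_j$ of $\gamma$ is the corresponding function of $\sigma$ composed with $s_2$. So by induction the first condition says that $T\leq\tau_j$ for all $j\in J\setminus\{1\}$. The second is automatic if $\alpha_1=0$. If $\alpha_1>0$, it says that $T\leq\tau_1$, by Theorem \ref{t.block}. This proves (ii).

If $T<\tau$, the minimizer of $\E_r$ is unique, by Lemma \ref{l.unique} when $\alpha_1>0$. The minimizer in $\G'$ is unique by induction. This proves (iii).
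\end{proof}

Let $D_j(q)$ be the distance between $(x_i^0)_{i\geq j}$ and $(x_i)_{i\geq j}$ in the Grushin space formed by the blocks $j,\dots,n+1$. By Lemma \ref{l.red} these distances are found one block at a time. We have $D_{n+1}=|x_{n+1}-x_{n+1}^0|$, and $D_j$ is the distance from $(x_j^0,0)$ to $(x_j,D_{j+1})$ in $\R^{d_j}\times\R$ with exponent $\alpha_j$.

\begin{theorem}\label{t.locus}
For every $q_0\in\G$,
\[
\Cut(q_0)=\bigcup_{j:\,\alpha_j>0}\big\{q:\ (x_j,D_{j+1}(q))\in\mathcal C_{d_j,\alpha_j}(x_j^0)\big\}.
\]
\end{theorem}

\begin{proof}
Write $q=(x_1,q')$. By induction it suffices to show that $q\in\Cut(q_0)$ exactly when either $q'\in\Cut(q_0')$, or $\alpha_1>0$ and $(x_1,D_2(q))\in\mathcal C_{d_1,\alpha_1}(x_1^0)$.

Let $q=\gamma(\tau)$, with $\gamma$ and $\sigma$ as in the preceding proof. If $\tau=\tau_j$ for some $j\geq2$, then $q'$ is the cut point of $\sigma$. If $\tau=\tau_1=\vartheta(y_1)$, then $D_2(q)=R_2I_\tau(y_1)$, and the second alternative holds.

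Conversely, in either alternative $r=D_2(q)$ is positive. In the first, choose a normal geodesic $\sigma$ with cut point $q'$ and any minimizer $x$ of $\E_r$ from $x_1^0$ to $x_1$. In the second, choose an orbit $x$ whose lift reaches $(x_1,r)$ at $T=\vartheta(x)$ and any minimizer $\sigma$ from $q_0'$ to $q'$. Parametrize $\sigma$ so that it reaches $q'$ at time $I_T(x)$. Then \eqref{e.split} is a normal geodesic that minimizes on $[0,T]$, ends at $q$, and has $\tau_j=T$ for some $j\in J$. Its cut time is $T$ by Theorem \ref{t.main}.
\end{proof}

\begin{corollary}\label{c.conj}
Let $n\geq1$ and $\alpha\in[0,\infty)^n$. Every normal geodesic of $\G^{n+1}_\alpha$ has cut time $\min_{j\in J}\tau_j$, where
\[
\omega_j\int_0^{\tau_j}\xi_j^2\,dt=\pi_{\alpha_j},\qquad\omega_j=R_j^{1-1/\alpha_j}R_{j+1}^{1/\alpha_j}.
\]
The cut locus of every point is given by \eqref{e.cutlocus}. In particular, \cite[Conjecture 6.5]{ABG} is true.
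\end{corollary}

\begin{proof}
All orbits have $\kappa=0$, so $\vartheta(y_j)=\pi_{\alpha_j}/\omega_j$ by \eqref{e.normal}. Our $\omega_j$ is the quantity $|\omega_j|$ of \cite{ABG}. Now apply Theorems \ref{t.main} and \ref{t.locus} and Proposition \ref{p.C}(i).
\end{proof}

\begin{remark}
For $n=2$, the cut locus of a Riemannian point is described in \cite[Theorem 7.4]{ABG} by means of a simple closed curve in the plane $\{x_1=-x_1^0\}$. Formula \eqref{e.cutlocus} identifies this curve. It is the metric circle of the $\alpha_2$-Grushin plane with center $(x_2^0,x_3^0)$ and radius $\pi_{\alpha_1}|x_1^0|^{\alpha_1+1}/(\alpha_1+1)$.
\end{remark}

\section{The measure contraction property for \texorpdfstring{$\G^{n+1}_\alpha$}{Grushin spaces}}\label{s.mcp}

In this section all $d_j=1$ and all $\alpha_j\in\{0\}\cup[1,\infty)$. Let $Z_t(q_0,B)$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to\G$ is a minimizer from $q_0$ to a point of $B$. With $\mathcal L$ the Lebesgue measure, $\mathsf{MCP}(0,N)$ requires that
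\[
\mathcal L(Z_t(q_0,B))\geq t^N\mathcal L(B)
\]
for all $q_0$, all Borel sets $B$ and all $t\in(0,1]$.

For an orbit $x$ in $\R$ with exponent $\beta\geq1$, let $\ell(t)=x(0)+t\dot x(0)$ be its initial tangent line, and put
\begin{equation}\label{e.S}
S(t)=\int_0^t|x|^{2\beta-2}x\,\ell=\frac{\dot x(0)x(t)-\ell(t)\dot x(t)}{\beta R^2}.
\end{equation}
Let $S_j$ be this function for $y_j$, and let $S_j(t)=t$ if $\alpha_j=0$. We need the following form of the determinant factorization in \cite[Lemma 6.1]{ABG}. It also holds at singular points.

\begin{lemma}\label{l.jac}
On the set $\{R_1\cdots R_{n+1}>0\}$, the map $p\mapsto\gamma(t)$ is $C^1$, and its Jacobian determinant is
\[
\mathcal J(t)=t\prod_{j=1}^nS_j(s_j(t)).
\]
\end{lemma}

\begin{proof}
Write $x=y_1$, $u=p_1$, $R=R_2$, $\beta=\alpha_1$ and $z(t)=RI_t(x)$. These depend on $(u,R)$ in a $C^1$ way, since $|x|^{2\beta}$ is $C^2$. We first show that $\Delta:=\det\partial(x,z)/\partial(u,R)$ equals $tS_1(t)$. This is clear if $\beta=0$. For $\beta\geq1$ we have
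\begin{gather*}
(u\partial_u+R\partial_R)(x,z)=t(\dot x,\dot z),\qquad \dot x\,\partial_ux+R\,\partial_uz=tu,\\
\beta c^2\,\partial_ux=u\big(x+(\beta-1)t\dot x\big)-x(0)\dot x .
\end{gather*}
The first identity expresses homogeneity. The second holds at $t=0$, and its time derivative is $\frac12\partial_u(c^2)=u$. For the third, $\dot x$ and $x+(\beta-1)t\dot x$ solve the linearized equation, by translation and scaling invariance, and the two sides have the same initial data. Together they give
\[
R^2\Delta=tR(\dot z\,\partial_ux-\dot x\,\partial_uz)=t(c^2\partial_ux-tu\dot x)=\frac t\beta(ux-\ell\dot x)=tR^2S_1(t).
\]

Now write $(p_2,\dots,p_{n+1})=R\theta$ with $R_2(\theta)=1$, and let $\exp'$ be the time-one map of $\G'$ at $q_0'$. Then $\gamma(t)=(x(t),\exp'(z(t)\theta))$. Put $s=z(t)/R=s_2(t)$. The map $(u,R\theta)\mapsto(x(t),z(t)\theta)$ has Jacobian $\Delta s^{n-1}$. The Jacobian of $\exp'$ at $sR\theta$ is $s^{-n}\mathcal J_{\G'}(s)$. So $\mathcal J(t)=tS_1(t)\mathcal J_{\G'}(s)/s$. The claim follows by induction, since $\mathcal J(t)=t$ for $n=0$.
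\end{proof}

The bound on $\dot S$ below is the differential form of the planar estimate in \cite[Theorem 1.2]{AB}. We include a short direct proof.

\begin{lemma}\label{l.est}
Let $x$ be an orbit in $\R$ with exponent $\beta\geq1$, and let $0<T<\vartheta(x)$. Then
\[
T|x(T)|^{2\beta}\leq m_\beta I_T(x),\qquad S(T)>0,\qquad T\dot S(T)\leq m_\beta S(T).
\]
\end{lemma}

\begin{proof}
Let $y$ be the affine path with the same endpoints as $x|_{[0,T]}$. Since $x$ is optimal and $\int\dot y^2\leq\int\dot x^2$, we have $I_T(x)\geq I_T(y)$. For the first inequality we may assume $x(T)\neq0$ and write $x(0)=-\lambda x(T)$. If $\lambda\geq0$, then
\[
I_T(y)=T|x(T)|^{2\beta}\frac{1+\lambda^{2\beta+1}}{(2\beta+1)(1+\lambda)}\geq\frac{T|x(T)|^{2\beta}}{m_\beta}.
\]
If $\lambda<0$, then $I_T(y)$ is larger than for $\lambda=0$.

For the other two inequalities, rescale and shift time so that $x=\sin_\beta$ on $[a,b]$, with $0<b-a<\pi_\beta$, and $\ell$ is the tangent line at $a$. Then $\beta S(T)$ becomes
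\[
w=\dot x(a)x(b)-\ell(b)\dot x(b)=\big[\dot x(a)x(b)-x(a)\dot x(b)\big]-(b-a)\dot x(a)\dot x(b).
\]
The bracket is positive, because $(x,\dot x)$ turns clockwise through an angle less than $\pi$. So $w>0$ if $\dot x(a)\dot x(b)\leq0$. Otherwise $\dot x$ has no zero in $[a,b]$, and $w=\dot x(a)\dot x(b)(F(b)-F(a))>0$, where
\[
F(t)=\frac{x(t)}{\dot x(t)}-t,\qquad \dot F=\frac{\beta|x|^{2\beta}}{\dot x^2}.
\]

It remains to prove that
\begin{equation}\label{e.goal}
\beta(b-a)|x(b)|^{2\beta-2}x(b)\ell(b)\leq m_\beta w .
\end{equation}
We may assume that the left side is positive. After a shift by a multiple of $\pi_\beta$, we then have $0<b<\pi_\beta$ and $\ell(b)>0$.

If $a\geq0$, then $x$ and $\ell$ are concave and nonnegative on $[a,b]$. Each is therefore at least $\frac{t-a}{b-a}$ times its value at $b$. The integral in \eqref{e.S} gives \eqref{e.goal} with the constant $2\beta+1\leq m_\beta$.

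Let $a<0$. Then $\ell(a)<0<\ell(b)$, so $\dot x(a)>0$ and $|a|<\pi_\beta/2$. We can write $\ell(t)=\dot x(a)(t-t_0)$ with $t_0=F(|a|)\in(0,b)$. On $[0,\pi_\beta/2)$ the function $x\,\dot x^{-1/\beta}$ has derivative $\dot x^{-1-1/\beta}\geq1$. Hence $\dot F(t)\geq\beta t^{2\beta}$ there, and
\[
t_0\geq\frac{\beta|a|^{2\beta+1}}{2\beta+1}.
\]
Concavity of $x$ on $[0,b]$ gives
\[
x(b)-b\dot x(b)=\beta\int_0^bt\,x^{2\beta-1}dt\geq\frac{\beta\,b^2x(b)^{2\beta-1}}{2\beta+1}.
\]
Also $x(b)\geq x(b)^{2\beta-1}b^{2-2\beta}$, because $x(b)\leq b$ and $\beta\geq1$. Combining these three bounds,
\begin{align*}
\frac{w}{\ell(b)}=\frac{x(b)}{b-t_0}-\dot x(b)
&\geq\frac{t_0\,x(b)}{b^2}+\frac{x(b)-b\dot x(b)}{b}\\
&\geq\frac{\beta\,b\,x(b)^{2\beta-1}}{2\beta+1}\Big(1+\Big(\frac{|a|}b\Big)^{2\beta+1}\Big)
\geq\frac{\beta(b+|a|)\,x(b)^{2\beta-1}}{m_\beta}.
\end{align*}
This is \eqref{e.goal}.
\end{proof}

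\begin{theorem}\label{t.mcp}
Let $\alpha_j\in\{0\}\cup[1,\infty)$ for all $j$. Then $(\G^{n+1}_\alpha,d_{CC},\mathcal L)$ satisfies $\mathsf{MCP}(0,N)$ if and only if $N\geq N_\alpha$, with $N_\alpha$ as in \eqref{e.N}.
\end{theorem}

\begin{proof}
Let $\mathcal U(q_0)$ be the set of covectors with $R_1\cdots R_{n+1}>0$ and $\tau>1$. It is open, and it is stable under $p\mapsto tp$ for $0<t\leq1$. For $p\in\mathcal U(q_0)$ all the $s_j$ are strictly increasing, so $\gamma|_{[0,1]}$ determines $p$. By Theorem \ref{t.main}(iii), the map $p\mapsto\gamma(1)$ is injective on $\mathcal U(q_0)$. Its image has full measure, because the complement lies in $\Cut(q_0)\cup\{x_{n+1}=x_{n+1}^0\}$, which is contained in finitely many hyperplanes.

By Lemmas \ref{l.jac} and \ref{l.est}, $\mathcal J>0$ on $(0,1]$ for these covectors. By the change of variables formula and continuity, $\mathsf{MCP}(0,N)$ is equivalent to $\mathcal J(t)\geq t^N\mathcal J(1)$ for all $q_0$, $p\in\mathcal U(q_0)$ and $t\in(0,1]$. Put $\Lambda(q_0,p)=\dot{\mathcal J}(1)/\mathcal J(1)$. Since $t\dot{\mathcal J}(t)/\mathcal J(t)=\Lambda(q_0,tp)$, the condition is equivalent to $\sup\Lambda\leq N$.

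We prove $\sup\Lambda=N_\alpha$ by induction. For $n=0$ we have $\Lambda=1$. For $n\geq1$, write $p=(p_1,p')$, $I=s_2(1)$ and $m=m_{\alpha_1}$. Let $\Lambda'$ be the function $\Lambda$ of $\G'$, and let $N'\geq1$ be its supremum. Then $Ip'\in\mathcal U(q_0')$, and Lemma \ref{l.jac} gives
\begin{equation}\label{e.rec}
\Lambda(q_0,p)=1+\frac{\dot S_1(1)}{S_1(1)}+\frac{|y_1(1)|^{2\alpha_1}}{I}\big(\Lambda'(q_0',Ip')-1\big).
\end{equation}
Both fractions equal $1=m$ if $\alpha_1=0$, and otherwise they are at most $m$ by Lemma \ref{l.est}. The second is nonnegative. Hence $\Lambda\leq1+m+m(N'-1)=1+mN'$.

For the reverse inequality we use dilations. In any Grushin space, the map $x_j\mapsto\varepsilon^{k_j}x_j$, with $k_1=1$ and $k_{j+1}=(1+\alpha_j)k_j$, sends normal geodesics to normal geodesics. It multiplies speeds by $\varepsilon$, preserves cut times and multiplies $\mathcal J$ by a constant. So every value $\lambda$ of $\Lambda'$ is attained by data of any prescribed positive speed.

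Let $a$ attain the maximum in \eqref{e.m} for $\beta=\alpha_1$. Take $x_1^0=-a$, $p_1=1+a$ and a small $R>0$. These determine $y_1$ and $I$. Choose $q_0'$ and $\eta\in\mathcal U(q_0')$ of speed $RI$ with $\Lambda'(q_0',\eta)=\lambda$, and put $p'=\eta/I$. Then $R_2=R$, and $p\in\mathcal U(q_0)$ for small $R$, since $\tau_1\to\infty$ when $\alpha_1>0$. As $R\to0$, the path $y_1$ converges uniformly on $[0,1]$ to the line $\ell(t)=-a+(1+a)t$. Both fractions in \eqref{e.rec} therefore tend to
\[
\Big(\int_0^1|\ell|^{2\alpha_1}\Big)^{-1}=m.
\]
Thus $\sup\Lambda\geq1+m\lambda$ for every $\lambda$, and $\sup\Lambda=1+mN'=N_\alpha$.
\end{proof}

\end{document}
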